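\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\tO}{\tilde{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Nop}{\mathsf{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Near-optimal round-message tradeoffs in the quantum routing model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how messages trade against rounds for leader election, broadcast and spanning tree construction in the quantum routing model. On a network with $n$ nodes, $m$ edges and diameter $D$, these problems can be solved in $\tO(D+\tau)$ rounds with $\tO(n+m/\tau)$ messages, for any $1\le\tau\le n$. Conversely, every $r$-round algorithm needs $\Omega(m/r)$ messages, even at diameter $5$. This proves, for these problems, the conjecture of Dufoulon, Magniez and Pandurangan \cite{DMP26} that no algorithm is optimal in both measures. Their algorithm with $\tO(n)$ messages takes $\tO(n)$ rounds, and ours takes $\tO(D+m/n)$. We obtain corresponding tradeoffs for minimum spanning trees and breadth-first search.
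\end{abstract}

\section{Introduction}

We prove matching upper and lower bounds on the number of messages that a fast distributed quantum algorithm needs for the basic global problems. We work in the quantum routing model of Dufoulon, Magniez and Pandurangan \cite{DMP25}. This is the synchronous CONGEST model with quantum messages, in which a node may choose the recipient of a message in superposition and still pay for only one message.

Classically, leader election and broadcast need $\Omega(m)$ messages however many rounds are allowed, and $\tO(m)$ messages suffice in $O(D)$ rounds \cite{KPPRT15}. Minimum spanning trees (MST) also have an algorithm that is near-optimal in both measures \cite{PRS17}. So there is no classical tradeoff to study.

Quantum routing beats the $\Omega(m)$ bound. Leader election was first solved with $\tO(\sqrt{mn})$ messages \cite{DMP25}. Using quantum walks, \cite{DMP26} solved leader election, broadcast and MST with $\tO(n)$ messages, and breadth-first search (BFS) with $\tO(\sqrt{mn})$ messages. They also showed that these message bounds are nearly optimal. However, their algorithms take $\tO(n)$ and $\tO(D\sqrt n)$ rounds respectively, while the known round lower bounds are $\Omega(D)$, and $\tilde\Omega(D+\sqrt n)$ for MST \cite{EKNP14}. They conjectured that optimal message and round complexity cannot be achieved together, and asked for round-message tradeoffs. We prove:

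\smallskip\noindent
{\bf Theorem A.} (Theorem~\ref{thm:lower}, rephrased) {\em Every $r$-round algorithm for leader election, broadcast, spanning tree or BFS sends $\Omega(m/r)$ messages on some network with $n$ nodes, $m$ edges and diameter $5$.}
\smallskip

The bound holds for the expected number of messages, for messages of any size, and for nodes that know $n$, $m$ and $D$. It also holds at larger diameters. In particular, $\tO(n)$ messages force $\tilde\Omega(n)$ rounds on dense networks of constant diameter, although flooding would finish in constant time. Our main algorithmic result is that this is the only obstruction.

\smallskip\noindent
{\bf Theorem B.} (Theorem~\ref{thm:le}, rephrased) {\em For every $1\le\tau\le n$, leader election, broadcast and spanning tree can be solved in $\tO(D+\tau)$ rounds with $\tO(n+m/\tau)$ messages.}
\smallskip

Thus $r$ rounds cost $\tilde\Theta(m/r)$ messages throughout the range $D\,\mathrm{polylog}(n)\le r\le m/n$. If the nodes know the average degree up to a constant factor, they can set $\tau\approx m/n$ and use $\tO(n)$ messages in $\tO(D+m/n)$ rounds. So near-linear message complexity is compatible with $\tO(D)$ rounds precisely when $m=\tO(nD)$.

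Round-message tradeoffs have been studied classically in the KT1 model, where nodes know the identities of their neighbors. There, Gmyr and Pandurangan \cite{GP18} obtain $\tO(D+\tau)$ rounds with $\tO(\min\{m,n^2/\tau\})$ messages by first building a sparse subgraph of small diameter. We follow the same plan, but our nodes know nothing about their neighbors. Our construction also handles weights:

\smallskip\noindent
{\bf Theorem C.} (Theorem~\ref{thm:mst}, rephrased) {\em For every $1\le\tau\le n$, an MST can be computed in $\tO(D+\sqrt n+\tau)$ rounds with $\tO(n+m/\tau)$ messages.}
\smallskip

Theorem A gives the matching $\Omega(m/r)$ bound for MST when equal weights are allowed. In \cite{DMP26} the MST problem is stated with distinct weights. Theorem C covers that case, but our lower bound does not.

\smallskip\noindent
{\bf Theorem D.} (Theorem~\ref{thm:bfs}, rephrased) {\em For every $1\le\tau\le n$, a BFS tree can be computed in $\tO(D\tau)$ rounds with $\tO(\sqrt{mn}+m/\tau)$ messages.}
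\smallskip

Setting $\tau\approx\sqrt{m/n}$ gives $\tO(\sqrt{mn})$ messages in $\tO(D\sqrt{m/n})$ rounds. By Theorem A this number of rounds is nearly optimal when $D$ is polylogarithmic.

\section{Proof overview and discussion}

\paragraph{High-level strategy.} The benchmark is parallel search. A list of $m$ items can be searched in about $\tau$ rounds with $m/\tau$ queries, by cutting it into blocks of size $\tau^2$ and running Grover's algorithm on each block. This is optimal \cite{Zal99}. We show that searching the $2m$ ports of an unknown network obeys the same law.

The difficulty for the algorithm is that blocks must span many nodes. If each node searches its own ports, the cost is $\sum_v\sqrt{\deg v}$, which can be $\sqrt{mn}$ no matter how large $\tau$ is. On the other hand, the nodes of a block must be close together, since every Grover iteration has to reach any one of them. The algorithm has three parts:
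\begin{enumerate}
\item Partition the nodes into \emph{teams}, each connected by a tree of logarithmic depth, so that one search in every team costs only $\tO(n+m/\tau)$ messages in total.
\item Use polylogarithmically many such searches to build a spanner with $\tO(n)$ edges.
\item Run classical algorithms on the spanner, with further searches for MST and BFS.
\end{enumerate}
In a $d$-regular graph with $d\le\tau$, the first part is easy. Sample about $n/d$ centers and let each node join an adjacent one. A team then has about $d^2$ ports and searches them with about $d$ messages, which is one per member. In an irregular graph, a center of high degree cannot afford to advertise itself to its neighbors of low degree. We let those neighbors climb towards higher degrees instead. No quantum walks are needed.

For the lower bound we take two copies of a graph and connect them by crossing one random pair of edges, as in \cite{KPPRT15}. We compare this network with the disconnected one by a hybrid argument \cite{BBBV97}. The usual argument would charge the messages sent in the disconnected network, but the algorithm promises nothing there. We charge the runs on the connected networks instead, by splitting the message-counting operator between the two sides of an inner product.

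\subsection*{Discussion and open problems}

For BFS with $\tO(\sqrt{mn})$ messages, we leave a gap when the diameter is large.

\begin{openproblem}
Is the round complexity closer to $D+\sqrt{m/n}$ or to $D\sqrt{m/n}$?
\end{openproblem}

Distinct weights give every edge a name known to both endpoints. Crossing two edges is then no longer invisible, and sketching methods such as those of \cite{KKT15} become available.

\begin{openproblem}
Can Theorem C be improved when all weights are promised to be distinct?
\end{openproblem}

\section{Preliminaries}

\subsection{Quantum Routing Model}

The network is a connected simple graph $G$ with $n\ge2$ nodes, $m$ edges and diameter $D$. The nodes are anonymous, start simultaneously, and share no randomness or entanglement. Each knows a polynomial upper bound on $n$ and has one numbered port per incident edge. It does not know where its ports lead.

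Each port has a quantum register whose basis consists of a vacuum state $\bot$ and the strings of $O(\log n)$ bits. In a round, every node applies an operation to its memory and its port registers. Then the two registers of every edge are exchanged. The number of messages in a basis state is the number of port registers different from $\bot$. We write $\Nop$ for the corresponding diagonal operator.

As in \cite{DMP25,DMP26}, a round costs the largest number of messages in any basis state of the superposition being sent. The message complexity is the sum of these costs over the rounds. Coin tosses and measurement outcomes are classical, so this is a random variable. Our upper bounds on it hold with high probability (w.h.p.), meaning with probability $1-n^{-c}$ for any fixed $c$.

The \emph{mean cost} of an algorithm is the sum, over the rounds, of the expectation of $\Nop$ just before the exchange. It is at most the expected message complexity, and it is the quantity that we bound from below.

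In leader election, exactly one node must declare itself elected. In broadcast, all nodes must output an item initially held by a given source. In the tree problems, each node must output which of its ports belong to the tree. For MST the weights are polynomially bounded integers, not necessarily distinct, and each node knows the weight at each of its ports.

The notation $\tO$ hides powers of $\log n$, and $C$ denotes a sufficiently large constant. In our algorithms the nodes begin by choosing random $O(\log n)$-bit identifiers, which are distinct w.h.p. The parameter $\tau\le n$ is known to all nodes, and we may assume that it is a power of two.

\subsection{Known Algorithms}

\begin{theorem}[\cite{Gro96,BBHT98}]\label{thm:grover}
Let $Z$ be an unknown subset of a set of size $N$. Using $O(\sqrt N\log n)$ phase queries $|j\rangle\mapsto(-1)^{[j\in Z]}|j\rangle$ and classical membership tests, one can w.h.p.\ find an element of $Z$ or correctly report that $Z$ is empty.
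\end{theorem}

\begin{theorem}[\cite{KPPRT15}]\label{thm:classicalLE}
A classical algorithm that does not know $D$ elects a leader w.h.p.\ in $O(D)$ rounds with $\tO(m)$ messages.
\end{theorem}

\begin{theorem}[Part-wise aggregation {\cite[Theorem 1.2]{HHW18}}]\label{thm:pa}
Suppose the network is partitioned into connected parts. Each node holds an $O(\log n)$-bit value and knows which of its neighbors lie in its part. Then a classical algorithm w.h.p.\ gives every node the minimum, or the sum, of the values in its part, in $\tO(D+\sqrt n)$ rounds with $\tO(m)$ messages.
\end{theorem}

\section{Teams}

A \emph{team} is a set $X$ of nodes, its members, arranged in a rooted tree. The root is an extra, virtual vertex simulated by some node of $G$, which need not be a member. The parent of a member is either an adjacent member or a root simulated by an adjacent node. We write $\vol(X)=\sum_{v\in X}\deg v$.

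When the teams partition the nodes, each edge of $G$ serves as a tree edge at most twice, once for each endpoint. So if the trees have depth $O(\log n)$, all teams can perform a convergecast or a broadcast in $O(\log n)$ rounds with $O(n)$ messages in total.

\begin{lemma}\label{lem:teams}
In $O(\log n)$ rounds and with $\tO(n+m/\tau)$ classical messages, the nodes can w.h.p.\ be partitioned into teams of depth at most $1+\log_2\tau$ such that
\begin{equation}\label{eq:teams}
\sum_X\min\{\sqrt{\vol(X)},\tau\}=\tO(n).
\end{equation}
\end{lemma}

\begin{proof}
The \emph{level} $s(v)$ of a node is the largest power of two that is at most $\min\{\deg v,\tau\}$. Thus $\deg v\ge s(v)$, and $\deg v<2s(v)$ unless $s(v)=\tau$. The construction is as follows.
\begin{enumerate}
\item Each node $v$ asks $C\log n$ random neighbors for their levels. If one has a higher level than $v$, then $v$ takes it as its parent. Otherwise $v$ is \emph{settled}.
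\item For each power of two $s\le\tau$, each node $u$ with $s(u)\le s$ becomes an \emph{$s$-center} independently with probability $\min\{1,C\log n/s\}$. It then creates a root $(u,s)$ and announces this on all its ports.
\item Each settled node $v$ takes as its parent a root $(u,s(v))$ announced to it.
\end{enumerate}
Finally, nodes notify their parents, childless roots are discarded, and each root broadcasts its name to its team.

A node with more than half of its neighbors at higher levels becomes settled with probability at most $2^{-C\log n}$. So w.h.p.\ every settled $v$ has at least $s(v)/2$ neighbors of level at most $s(v)$. W.h.p.\ one of them is an $s(v)$-center, so step 3 succeeds. Levels strictly increase along parent pointers until a settled node is reached. This gives the depth bound, and shows that all members under a root $(u,s)$ have level at most $s$.

By the Chernoff bound, the number of $s$-centers is w.h.p.\ $N_s=O(n\log n/s)$ for every $s$. For $s<\tau$, the teams with roots $(u,s)$ have total volume at most $2sn$. By Cauchy--Schwarz they contribute at most $\sqrt{N_s\cdot2sn}=O(n\sqrt{\log n})$ to \eqref{eq:teams}. The teams with roots $(u,\tau)$ contribute at most $N_\tau\tau=O(n\log n)$. Summing over the levels proves \eqref{eq:teams}.

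It remains to count the announcements, as everything else takes $\tO(n)$ messages. For $s<\tau$ there are at most $2sN_s=O(n\log n)$ of them. For $s=\tau$ their number is a sum of independent variables in $[0,n]$ with mean $O(m\log n/\tau)$. It is therefore $O(m\log n/\tau+n\log n)$ w.h.p.
\end{proof}

From now on we fix teams as in Lemma~\ref{lem:teams}.

\section{Searching many ports at once}

In a \emph{search instance}, every node $u$ has a classical \emph{label} $\lambda(u)$ of $O(\log n)$ bits and a \emph{list} of some of its ports. Some listed ports are \emph{marked}. The owner of a port must be able to decide whether it is marked from its own classical data and the label at the other end. Let $L$ be the total length of the lists and $k$ the number of marked ports.

In each team, concatenate the lists in preorder and number the ports consecutively. The ports in the subtree of a tree vertex $w$ then form an interval $I_w$. After one convergecast and one broadcast, each tree vertex knows its own interval and those of its children. A \emph{block} is a nonempty interval of ports within one team. Its \emph{head} is the lowest tree vertex $w$ such that $I_w$ contains the block.

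\begin{lemma}\label{lem:blocks}
Let $\mathcal B$ be a family of disjoint blocks of size at most $\sigma^2$, each known to its head, where $\sigma$ is known to all nodes. Then w.h.p.\ every head finds a marked port in its block, together with the label at its other end, or learns that there is none. This takes $\tO(\sigma)$ rounds and $\tO(\sum_{B\in\mathcal B}\sqrt{|B|})$ messages.
\end{lemma}

\begin{proof}
Each head runs the algorithm of Theorem~\ref{thm:grover} on its block and is silent afterwards. It suffices to implement one phase query for all participating blocks simultaneously, in $O(\log n)$ rounds, with at most one message per block per round in every basis state.

The head of $B$ moves its query register $|j\rangle$ into a \emph{token} $|B,j,0\rangle$, which travels as follows.
\begin{enumerate}
\item It descends the tree to the owner $v$ of port $j$.
\item Node $v$ sends it through port $j$. The neighbor $u$ adds $\lambda(u)$ bitwise to the last field and sends it back.
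\item Node $v$ applies the phase $-1$ if the port is marked. It then repeats step 2, which clears the last field.
\item The token ascends to the head.
\end{enumerate}
The descent and the ascent are scheduled by depth, so all tokens perform steps 2 and 3 at the same time.

We check that tokens never compete for a register. The token of $B$ can use the tree edge above $w$ only if $B$ meets $I_w$ and is not contained in it. Such a block crosses the left or the right end of $I_w$, and at most one block of $\mathcal B$ crosses each end. So we reserve two rounds per depth, one for a block crossing the left end and one for a block crossing only the right end. If an edge of $G$ is the parent edge of both its endpoints, the two uses go in opposite directions. In steps 2 and 3, each direction of an edge carries at most one token per round, because each port lies in at most one block.

The register that a token occupies at any time is a function of the pair $(B,j)$ that it carries. Each local move is therefore injective on the basis states that can occur, and extends to a unitary. No node keeps any record of a token. At the end all other registers are back in their initial states, and the net effect is the tensor product of the desired phase queries.

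A classical membership test follows the same route with a fixed $j$, and brings back the label and the verdict.
\end{proof}

\begin{corollary}\label{cor:search}
Let $1\le\sigma\le\tau$ be an integer known to all nodes. Each of the following can be done w.h.p.\ in $\tO(\sigma)$ rounds.
\begin{enumerate}
\item[(a)] With $\tO(n+L/\sigma)$ messages, the members of every team learn one marked port of the team and the label at its other end, or learn that the team has none.
\item[(b)] With $\tO(n+L/\sigma+k\sigma)$ messages, every node learns all of its marked ports.
\end{enumerate}
\end{corollary}

\begin{proof}
Cut the $L_X$ listed ports of each team $X$ into consecutive blocks of size $\sigma^2$, the last possibly smaller. After the root broadcasts $L_X$, each tree vertex knows which blocks it heads. Since $L_X\le\vol(X)$ and $\sigma\le\tau$, equation \eqref{eq:teams} gives
\[
\sum_B\sqrt{|B|}\le\sum_X\Big(\frac{L_X}{\sigma}+\min\{\sqrt{L_X},\sigma\}\Big)\le\frac L\sigma+\tO(n).
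\]
Apply Lemma~\ref{lem:blocks}. A convergecast of the smallest result in each team, followed by a broadcast, gives (a).

For (b), a head that finds a marked port in a block of size greater than one splits the block in half. It sends each half down the tree to the head of that half, and we apply Lemma~\ref{lem:blocks} to the new blocks. After $O(\log n)$ repetitions, every marked port has been found in a block of size one, whose head is its owner. Each repetition involves at most $2k$ blocks, so it costs $\tO(k\sigma)$ messages.
\end{proof}

\section{From teams to a spanner}

We run the clustering algorithm of Baswana and Sen \cite{BS07} with teams in the role of vertices. What matters is that it needs only polylogarithmically many searches per team.

\begin{theorem}\label{thm:spanner}
In $\tO(\tau)$ rounds and with $\tO(n+m/\tau)$ messages, one can w.h.p.\ construct a subgraph $H$ with $\tO(n)$ edges such that the endpoints of every edge of $G$ are at distance at most $\alpha$ in $H$. Here $\alpha=O(\log^2n)$ is known to all nodes.
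\end{theorem}

\begin{proof}
Put all tree edges of all teams in $H$. Any two members of a team are then at distance $O(\log n)$ in $H$.

Teams are collected into \emph{groups}. Initially every team is \emph{live} and is the founder and only team of its own group. There are $K=C\log n$ phases, and a group survives each phase with probability $1/2$. The founder tosses these coins in advance and includes them in the name of the group. The label of a node says whether its team is live and names its group. Labels are updated only between phases.

In each phase, every live team $X$ whose group does not survive the phase acts as follows, with all its ports listed.
\begin{enumerate}
\item It searches for an edge to a live team in a surviving group. If it finds one, it adds the edge to $H$ and joins that group.
\item Otherwise, it adds to $H$ one edge to each adjacent group other than its own, and \emph{retires}. To do so it repeats $C\log n$ times a search for an edge to a live team in another group that it has not yet found.
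\end{enumerate}
Every search is an application of Corollary~\ref{cor:search}(a) with $\sigma=\tau$ and $L\le2m$. There are $O(\log^2n)$ of them, which gives the bounds on rounds and messages.

The groups at the start of a phase are determined independently of the coins for that phase. Hence a team adjacent to more than $C\log n$ other groups reaches step 2 with probability at most $2^{-C\log n}$. So w.h.p.\ step 2 always finds all adjacent groups. Also, w.h.p.\ no group survives all $K$ phases, so every team retires. Each team adds at most $K+C\log n$ edges, and $H$ has $O(n\log n)$ edges.

By induction, at the start of phase $i$ every live team is connected to the founder of its group by a chain of teams using at most $i-1$ added edges. Consider an edge of $G$ between different teams $X$ and $Y$, where $X$ retires in phase $i$ and $Y$ retires no earlier. At the start of phase $i$, team $Y$ is live. Either $X$ is in the same group, or $X$ adds an edge to that group. In both cases $X$ and $Y$ are connected by a chain using at most $2i-1$ added edges. Crossing each team on the chain takes $O(\log n)$ tree edges, so the stretch is $O(\log^2n)$.
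\end{proof}

\section{Lower bound by crossing two edges}

\subsection{The networks}

Let $n$ and $m$ be even and $D$ odd, with
\begin{equation}\label{eq:range}
5\le D\le n/2\qquad\text{and}\qquad 9n\le m\le n^2/32 .
\end{equation}
We define a graph $G^*$ on $n/2$ nodes. It has a hub, a path of length $\ell=(D-3)/2$ starting at the hub, and a set $U$ of $n/2-1-\ell$ further nodes, all adjacent to the hub. It also has a set $F$ of $(m-n+2)/2$ edges inside $U$. These fit, because $|U|\ge n/4$ and $|F|\le n^2/64$. Note that $|F|\ge4n$ and $|F|\ge4m/9$.

Let $G_\emptyset$ consist of two disjoint copies of $G^*$ with identical port numbers. For $e=\{u,v\}\in F$, obtain $G_e$ by replacing the two copies $\{u_0,v_0\}$ and $\{u_1,v_1\}$ of $e$ with $\{u_0,v_1\}$ and $\{u_1,v_0\}$, using the same four ports. We call these the ports of $e$. In $G_e$ the hubs are at distance $3$, and every node is within distance $\ell$ of its hub. So $G_e$ is connected, with $n$ nodes, $m$ edges and diameter exactly $2\ell+3=D$.

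\subsection{The hybrid argument}

Fix an $r$-round algorithm and the inputs of the nodes. Replace coin tosses and measurements by unitaries on additional local registers. This changes neither the output distribution nor the mean cost. Every node has the same initial view in all the networks above, so the algorithm applies the same layers $A_1,\dots,A_{r+1}$ of local unitaries in each of them. Only the exchange differs. Call it $S_e$ in $G_e$ and $S$ in $G_\emptyset$. The final states are
\[
\Psi^e=A_{r+1}S_eA_r\cdots S_eA_1\psi_0,\qquad\Psi=A_{r+1}SA_r\cdots SA_1\psi_0 .
\]

\begin{lemma}\label{lem:hybrid}
Suppose the mean cost is at most $M$ on every $G_e$. Then, for uniformly random $e\in F$,
\[
\E_e\|\Psi^e-\Psi\|\le2\left(\frac{rM}{|F|}\right)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\psi_t^e$ be the state just before the $t$-th exchange in $G_e$. Let $V_t$ be the evolution in $G_\emptyset$ from just after the $t$-th exchange to the end. Telescoping gives
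\[
\Psi^e-\Psi=\sum_{t=1}^rV_t(S_e-S)\psi_t^e .
\]
Put $\phi_t=V_t^\dagger\Psi$. This is a unit vector that does not depend on $e$.

Let $P_e$ project onto the basis states in which some port of $e$ is nonempty. Both $S$ and $S_e$ commute with $P_e$ and with $\Nop$, and they agree on the kernel of $P_e$. Define $\Nop^{-1/2}$ to be zero on the kernel of $\Nop$, which is contained in the kernel of $P_e$. Then
\[
S_e-S=P_e\,\Nop^{-1/2}(S_e-S)\,\Nop^{1/2},
\]
and therefore
\begin{equation}\label{eq:split}
|\langle\Psi,\Psi^e\rangle-1|\le2\sum_{t=1}^r\|\Nop^{-1/2}P_e\phi_t\|\cdot\|\Nop^{1/2}\psi_t^e\| .
\end{equation}
Different edges of $F$ have disjoint sets of ports, so $\sum_eP_e\le\Nop$. Hence, for each $t$,
\[
\sum_{e\in F}\|\Nop^{-1/2}P_e\phi_t\|^2=\Big\langle\phi_t,\Nop^{-1/2}\Big(\sum_eP_e\Big)\Nop^{-1/2}\phi_t\Big\rangle\le1 .
\]
On the other side, $\sum_t\|\Nop^{1/2}\psi_t^e\|^2$ is the mean cost on $G_e$, which is at most $M$. Average \eqref{eq:split} over $e$ and apply Cauchy--Schwarz over the pairs $(e,t)$. This gives
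\[
\E_e|\langle\Psi,\Psi^e\rangle-1|\le2\sqrt{rM/|F|}.
\]
The lemma follows from $\|\Psi^e-\Psi\|^2\le2|\langle\Psi,\Psi^e\rangle-1|$ and Jensen's inequality.
\end{proof}

\section{Proof of the main results}

\begin{theorem}\label{thm:lower}
Let $n,m$ be even and $D$ odd, satisfying \eqref{eq:range}. Suppose an $r$-round algorithm solves leader election, broadcast, spanning tree, BFS, or MST with equal weights allowed. Suppose that on every network with these parameters it succeeds with probability at least $2/3$ and has mean cost at most $M$. Then $rM=\Omega(m)$. This holds for messages of any size, and even if the nodes know $n$, $m$ and $D$.
\end{theorem}

\begin{proof}
We first show that, on average over $e$, the output produced on $G_\emptyset$ is a correct output for $G_e$ with probability at most $1/2$.

\emph{Leader election.} The two components of $G_\emptyset$ evolve independently and identically. If each elects no node with probability $p_0$ and exactly one with probability $p_1$, there is a unique leader with probability $2p_0p_1\le1/2$.

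\emph{Broadcast.} Let the first hub be the source and hold a bit. In $G_\emptyset$ the output of the second hub does not depend on this bit. We fix the bit to a value that the second hub outputs with probability at most $1/2$.

\emph{Trees.} Take unit weights for MST, and the first hub as the root for BFS. A spanning tree of $G_e$ selects exactly $2(n-1)$ ports, and one of them is a port of $e$. So any fixed output is correct for at most $2(n-1)\le|F|/2$ choices of $e$.

The probabilities of an event in the states $\Psi^e$ and $\Psi$ differ by at most $\|\Psi^e-\Psi\|$. By Lemma~\ref{lem:hybrid},
\[
\frac23\le\frac12+2\left(\frac{rM}{|F|}\right)^{1/4}.
\]
Hence $rM\ge|F|/12^4=\Omega(m)$.
\end{proof}

\begin{theorem}\label{thm:le}
Leader election, broadcast and spanning tree can be solved w.h.p.\ in $\tO(D+\tau)$ rounds with $\tO(n+m/\tau)$ messages.
\end{theorem}

\begin{proof}
Construct $H$ by Theorem~\ref{thm:spanner}. It has $\tO(n)$ edges and diameter at most $\alpha D$. Elect a leader on $H$ by Theorem~\ref{thm:classicalLE}. The leader builds a BFS tree of $H$ by flooding, and this is a spanning tree of $G$. Broadcast is flooding on $H$. Each of these steps takes $\tO(D)$ rounds and $\tO(n)$ messages.
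\end{proof}

The next two algorithms begin with this one. The leader then uses its tree to compute and announce $n$, the depth $d$ of the tree, and a common starting time. Since $D\le2d\le2\alpha D$, the nodes can keep to a fixed schedule from then on.

For MST we combine Bor\r{u}vka's algorithm with quantum search, as in \cite{DHHM06,DMP25}. Aggregation is done over a spanner, as in \cite{IKM26}, and lightest edges are located by random sampling in the manner of \cite{KKT95}. The point to watch is the term $k\sigma$ in Corollary~\ref{cor:search}(b). When fragments are small, $k$ is large, and we compensate with short lists and a small $\sigma$.

\begin{theorem}\label{thm:mst}
An MST can be computed w.h.p.\ in $\tO(D+\sqrt n+\tau)$ rounds with $\tO(n+m/\tau)$ messages.
\end{theorem}

\begin{proof}
We maintain a forest $\mathcal F$ that is contained in some MST, initially with no edges. Its components are the \emph{fragments}, and the label of a node is the name of its fragment. Fragments are connected in $H\cup\mathcal F$, a graph with $\tO(n)$ edges and diameter $\tO(D)$. After exchanging labels along this graph, all fragments can perform an aggregation in $\tO(D+\sqrt n)$ rounds with $\tO(n)$ messages, by Theorem~\ref{thm:pa}. This lets them compute their sizes and share coins and names.

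\emph{Merging.} There is one stage for each power of two $g<n$, in increasing order. At the start of stage $g$, every fragment has at least $g$ nodes. A fragment is \emph{active} if it has fewer than $\min\{2g,n\}$ nodes. There are at most $n/g$ active fragments, and each has an outgoing edge.

The stage consists of $C\log n$ steps. In each step, every active fragment finds a lightest outgoing edge and colors itself red or blue at random. Inactive fragments are blue. A red fragment whose edge leads to a blue fragment adds that edge to $\mathcal F$ and takes the name of the blue fragment.

Imagine adding these edges one at a time. Each red fragment is still a component when its own edge is added, so the cut property keeps $\mathcal F$ inside some MST. An active fragment merges with probability at least $1/4$ in each step, and any merged fragment has at least $2g$ nodes. So w.h.p.\ no active fragment remains at the end of the stage. After the last stage, $\mathcal F$ is an MST.

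\emph{Finding lightest edges.} Each node $v$ of an active fragment lists its $\min\{\deg v,2g\}$ lightest ports, breaking ties by port number. Fewer than $2g$ ports of $v$ stay inside the fragment. So if $v$ has an outgoing port, a lightest one is listed. Put $\sigma=\min\{g,\tau\}$. Since $L\le\min\{2gn,2m\}$, we have
\[
L/\sigma\le2n+2m/\tau .
\]

Give each listed port the key (weight, identifier of its owner, port number). Each active fragment keeps a threshold $\kappa$, initially infinite. For $j=\lceil2\log_2n\rceil,\dots,1,0$, do the following.
\begin{enumerate}
\item Sample each listed port independently with probability $2^{-j}$. Mark it if it is sampled, leaves its fragment, and has key below $\kappa$.
\item Find all marked ports by Corollary~\ref{cor:search}(b).
\item By one aggregation, lower $\kappa$ to the smallest marked key in the fragment, if there is one.
\end{enumerate}
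The last iteration samples every port, so it leaves $\kappa$ equal to the key of a lightest outgoing edge.

After iteration $j$, w.h.p.\ fewer than $C2^j\log n$ outgoing listed ports of a fragment have keys below $\kappa$. Otherwise none of the $C2^j\log n$ smallest would have been sampled. By the Chernoff bound, the next iteration then marks $O(\log n)$ ports of that fragment w.h.p. The same holds in the first iteration, since there are at most $n^2$ ports. Therefore $k=\tO(n/g)$ and $k\sigma=\tO(n)$.

Each iteration thus takes $\tO(D+\sqrt n+\tau)$ rounds and $\tO(n+m/\tau)$ messages. The whole algorithm has $O(\log^3n)$ iterations.
\end{proof}

\begin{theorem}\label{thm:bfs}
A BFS tree can be computed w.h.p.\ in $\tO(D\tau)$ rounds with $\tO(\sqrt{mn}+m/\tau)$ messages.
\end{theorem}

\begin{proof}
List and number all ports once. Write $\delta(v)$ for the distance in $G$ from the BFS root to $v$. We perform steps $t=0,1,\dots,2d-1$. Before step $t$, exactly the nodes with $\delta(v)\le t$ have been reached, and they know their distances, which serve as their labels.

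In step $t$, the nodes at distance $t$ flood a signal along $H$ for $\alpha$ rounds, each node forwarding it at most once. An unreached node that receives the signal cuts its own ports into blocks of size $\tau^2$, the last possibly smaller. It is the head of these blocks, and it searches them by Lemma~\ref{lem:blocks} for a neighbor at distance $t$. If it finds one, it takes that neighbor as its parent and notifies it. By Theorem~\ref{thm:spanner}, every node at distance $t+1$ receives the signal. So exactly these nodes are reached in step $t$. Since $2d\ge D$, all nodes are reached in the end.

There are $\tO(D)$ steps of $\tO(\tau)$ rounds each. A node $v$ sends or receives the signal in step $t$ only if $|\delta(v)-t|\le\alpha$, which holds for at most $2\alpha+1$ values of $t$. The signals therefore cost $\tO(n)$ messages in total. The searches cost
\[
(2\alpha+1)\cdot\tO\Big(\sum_v\big(\sqrt{\deg v}+\deg v/\tau\big)\Big)=\tO(\sqrt{mn}+m/\tau)
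\]
messages, by Cauchy--Schwarz.
\end{proof}

\end{document}
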